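\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage{algpseudocode}

\spnewtheorem{observation}[lemma]{Observation}{\bfseries}{\itshape}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\mmi}{\textsc{MMI}\xspace}
\newcommand{\sat}{\textsc{3-Sat}\xspace}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\stars}{\textbf{Stars}\xspace}

\begin{document}

\title{Minimizing Interference \\ with Sensors on a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A sensor that raises its transmission radius to keep a network connected
disturbs every other sensor within that radius.  We study the problem of
choosing a connected network that minimizes the \emph{maximum
interference}, that is, the largest number of sensors that reach a single
sensor.  The problem was introduced in 2005 for sensors on a line, and to
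our knowledge its complexity on the line has been open since then.
We show that it is NP-hard on the line, and that under the Exponential
Time Hypothesis it cannot be solved in time $2^{o(\sqrt n)}$.  This
matches the known $2^{O(\sqrt n\log n)}$ time algorithm up to the
logarithm in the exponent.  The reduction uses gadgets that resemble the blocks of auxiliary
sensors that Bar-Noy, Rawitz and Terlecky devised for barrier coverage.
On the positive side, we give an $O(\log n)$-approximation algorithm that
works in any metric space.  The best ratio we know of from earlier work
on the line is $O(n^{1/4})$.
\end{abstract}

\section{Introduction}

Sensors that are placed along a road or a fence have to report what they
observe, and for this they must form a connected network.  Long links
make connectivity easy to achieve.  However, a transmission is heard by
all sensors within its radius, and the resulting collisions cost both
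time and energy.  It is therefore desirable to connect the sensors so
that none of them is within reach of many others.

In the standard model there are $n$ sensors at given locations, and we
choose a connected graph on them.  The radius of a sensor is the distance
to its farthest neighbor.  The \emph{interference} at a sensor is the
number of other sensors that have it within their radius, and the goal is
to minimize the maximum interference.

On a line, the obvious solution is to join consecutive sensors.  This can
be very bad: if the sensors are located at $2,4,\ldots,2^n$, then almost
all of them reach the leftmost one, whereas interference $O(\sqrt n)$ is
possible.  Much of the past work bounds the interference that can be
guaranteed in the worst case.  Less is known about how well one can do on
a given instance, and this is the question that we address.

\paragraph*{\bf Related work.}
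The model is due to von Rickenbach \textit{et al.}~\cite{RSWZ05}, who
studied sensors on a line (the \emph{highway model}).  They showed that
interference $O(\sqrt n)$ is always achievable, that the exponential
chain above requires $\Omega(\sqrt n)$, and that the optimum can be
approximated within $O(n^{1/4})$.  Halld\'orsson and Tokuyama~\cite{HT08}
extended the $O(\sqrt n)$ bound to the plane.  Interference minimization
appears in the list of open problems of Locher \textit{et
al.}~\cite{LRW08}.

Buchin~\cite{Buc08} proved that the problem is NP-hard in the plane.
Bil\`o and Proietti~\cite{BP08} proved a logarithmic hardness of
approximation for general distances, assuming that NP has no slightly
superpolynomial algorithms.  Aslanyan and Rolim~\cite{AR10} gave an
algorithm that achieves interference $O(\opt^2\log^2 n)$, where $\opt$ is
the optimum.

For the line, Tan \textit{et al.}~\cite{Tan11} gave an exact algorithm
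that runs in time $n^{O(\opt)}$, which is $2^{O(\sqrt n\log n)}$.  They
also showed that the \emph{average} interference can be minimized in
polynomial time.  Brise \textit{et al.}~\cite{Brise14} solved the variant
with directed links on the line in quasi-polynomial time.  We are not
aware of a polynomial time algorithm or of a hardness result for the
original problem on the line.

A gadget resembling ours appears in a result on a different problem.  Bar-Noy, Rawitz
and Terlecky~\cite{BRT13} proved that maximizing the lifetime of a
barrier that is covered by mobile sensors with adjustable radii is
strongly NP-hard.  Their main tool is the \emph{block}, a run of weak
auxiliary sensors that cannot be rearranged to any real advantage.  The
blocks leave a known amount of the barrier to the sensors that encode the
input, even though all radii are free.

\paragraph*{\bf Our contribution.}
We prove that minimizing the maximum interference on a line is NP-hard.
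Under the Exponential Time Hypothesis (ETH) we also rule out running time
$2^{o(\sqrt n)}$, so the algorithm of Tan \textit{et al.} is optimal up
to a logarithmic factor in the exponent.

The proof uses blocks that resemble those of~\cite{BRT13}, but for another resource.
Our block is a tiny copy of the exponential chain of~\cite{RSWZ05}.  It
uses up an exactly known part of the interference budget, however it is
connected.  In Section~\ref{sec:blocks} we show that a block therefore
acts as a single sensor with a prescribed capacity.  In
Section~\ref{sec:hardness} we use capacities to force a sequence of long
edges, whose disks encode a Boolean formula.

We begin, in Section~\ref{sec:approx}, with a polynomial time
$O(\log n)$-approximation algorithm.  It does not use the geometry, and
for general distances its ratio matches the lower bound of~\cite{BP08} up
to a constant factor.  The algorithm combines two known tools: merging
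components by cheap stars, as in Klein and Ravi~\cite{KR95}, and
exponential weights for packing constraints~\cite{PST95,You95}.

The proofs of two lemmas about a single block are given in the appendix.

\section{Preliminaries}

This section defines the problem and fixes notation.

\paragraph*{\bf Model.}
Let $V$ be a set of $n \geq 2$ sensors in a metric space with distance
function $d$.  On the line we identify a sensor with its coordinate,
which is a rational number given in binary.  A \emph{network} is a
connected graph on $V$.  In a given network, the \emph{radius} $r_u$ of a
sensor $u$ is the length of the longest edge at $u$, and its \emph{disk}
is $D(u) = \set{x : d(u,x) \leq r_u}$.  We say that $u$ \emph{covers} the
sensors in $D(u)$.  The interference at $v$ is the number of sensors
$u \neq v$ that cover $v$, and the interference of the network is the
maximum over all $v$.

We often use the following fact.  If $u<v$ are neighbors on the line,
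then $[2u-v,v] \subseteq D(u)$ and $[u,2v-u] \subseteq D(v)$.

\paragraph*{\bf Problems.}
In the \textsc{Minimum Maximum Interference} problem (abbreviated \mmi)
we are given $V$, and we look for a network of minimum interference.
This minimum is denoted by $\opt$.  In the decision version we are also
given an integer $k$, and we ask whether $\opt \leq k$.

The formulation in~\cite{RSWZ05} also has an upper bound on the radii.
Scaling an instance down makes this bound vacuous, so our hardness
results apply to that formulation.  Our algorithm can respect such a
bound by ignoring the edges that are too long.

\section{Greedy Algorithm and Parametric Search}
\label{sec:approx}

We present an algorithm that, given an integer $k \geq \opt$, finds a
network with interference $O(k\log n)$.  We then search for the right
value of $k$.

We need a few definitions.  Let $F$ be a forest on $V$.  A \emph{star}
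consists of a center $v$ and a nonempty set $U$ of leaves, $v \notin U$,
such that the sensors of $U \cup \set{v}$ lie in distinct components of
$F$.  The star has $|U|+1$ disks: one of radius $d(u,v)$ around each leaf
$u$, and one of radius $\max_{u \in U} d(u,v)$ around $v$.

The algorithm adds stars to $F$ until $F$ is connected.  For each sensor
$x$ it keeps the number $z(x)$ of disks of previously added stars that
contain $x$.  Let
\[
w(x) = \left(1+\tfrac{1}{k+1}\right)^{z(x)}
\qquad\text{and}\qquad
\Phi = \sum_{x \in V} w(x) ~.
\]
The \emph{cost} of a disk is the total weight $w$ of the sensors in it.
The cost of a star is the sum of the costs of its disks, and its
\emph{density} is its cost divided by $|U|$.

\begin{algorithm}[t]
\begin{small}
\caption{: \stars$(V,k)$}
\begin{algorithmic}[1]
\State $F \gets (V,\emptyset)$, and $z(x) \gets 0$ for every $x \in V$
\While{$F$ is not connected}
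  \State Find a star $(v,U)$ of minimum density subject to $|U| \leq k$
  \State Add the edge $uv$ to $F$, for every $u \in U$
  \State Increase $z(x)$ by the number of disks of the star that contain
         $x$, for every $x$
\EndWhile
\State \Return $F$
\end{algorithmic}
\end{small}
\end{algorithm}

To find the best star, we try every center $v$, every radius $\rho$ for
$v$, and every number $s \leq k$ of leaves.  In each other component we
find the cheapest possible leaf within distance $\rho$ of $v$, and we
take the $s$ cheapest of these.  There are fewer than $n$ iterations, and
$z(x) < 2n$ throughout, so Algorithm~\stars runs in polynomial time for
$k<n$.

\begin{lemma}
\label{lemma:star}
If $\opt \leq k$ and $F$ has $\kappa \geq 2$ components, then there is a
star with at most $k$ leaves whose density is at most
$2(k+1)\Phi/(\kappa-1)$.
\end{lemma}
\begin{proof}
Let $G^*$ be an optimal network.  Contract the components of $F$ in
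$G^*$, and take a rooted spanning tree of the resulting graph.  For every
component $C$ other than the root, this gives an edge $u_Cv_C$ of $G^*$
with $u_C$ in $C$ and $v_C$ in the parent of $C$.  Group these $\kappa-1$
edges by the sensor $v_C$.  Each group is a star.  It has at most $k$
leaves, because in $G^*$ a sensor is covered by all its neighbors.

A sensor is the center of at most one of these stars and a leaf of at
most one, and its disk in a star is contained in its disk in $G^*$.
Every sensor lies in at most $k+1$ disks of $G^*$, including its own.
Hence the stars have total cost at most $2(k+1)\Phi$, and they have
$\kappa-1$ leaves in total.
\qed
\end{proof}

\begin{theorem}
\label{thm:stars}
If $\opt \leq k$, then \stars returns a network with interference at most
$(k+1)(5\log_2 n+6)$.
\end{theorem}
\begin{proof}
Consider an iteration that starts with $\kappa$ components and adds a
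star with $s$ leaves.  Each $z(x)$ grows by some $\gamma(x) \leq k+1$.
Since $(1+\frac{1}{k+1})^{k+1} \leq 3$, convexity gives
$(1+\frac{1}{k+1})^{\gamma(x)} \leq 1+\frac{2\gamma(x)}{k+1}$.  The cost
of the star is $\sum_x \gamma(x)w(x)$, so by Lemma~\ref{lemma:star} the
iteration multiplies $\Phi$ by at most
\[
1+\frac{4s}{\kappa-1}
\leq \exp\left(\frac{4}{\kappa-1}+\cdots+\frac{4}{\kappa-s}\right) ~.
\]
The number of components drops to $\kappa-s$.  Initially
$\Phi=\kappa=n$, and therefore at the end
$\Phi \leq n \cdot e^{4(1+\ln n)} = e^4n^5$.

Since $(1+\frac{1}{k+1})^{k+1} \geq 2$, we have
$2^{z(x)/(k+1)} \leq w(x) \leq \Phi$.  Thus
$z(x) \leq (k+1)(5\log_2 n+6)$ for every $x$.  The final disk of each
sensor is a disk of one of the added stars, so the interference at $x$ is
at most $z(x)$.
\qed
\end{proof}

Since $1 \leq \opt \leq n-1$, we can run \stars for every $k$ in this
range and keep the best network.

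\begin{corollary}
There is a polynomial time $O(\log n)$-approximation algorithm for \mmi
in any metric space.
\end{corollary}

\section{Blocks and Guards}
\label{sec:blocks}

From now on the sensors are on a line.  In this section we show how to
give individual sensors their own interference bounds.

\paragraph*{\bf Blocks.}
For an integer $q \geq 3$, a \emph{$q$-block} is a set of
$N=\binom{q}{2}+2$ sensors $s_1<\cdots<s_N$ that is obtained from
$\set{2,4,\ldots,2^N}$ by scaling and translation.  We call $s_1$ its
\emph{left port} and $s_{N-1}$ its \emph{right port}.

The next two lemmas say that a $q$-block always causes itself
interference $q$, and that it can be attached on both sides at no extra
cost.  They refine the analysis of the exponential chain
in~\cite{RSWZ05}.

\begin{lemma}
\label{lemma:lower}
Let $B \subseteq V$ be a $q$-block whose distance from the other sensors
exceeds its diameter.  In every network, some sensor of $B$ is covered by
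at least $q$ other sensors of $B$.
\end{lemma}

\begin{lemma}
\label{lemma:upper}
A $q$-block has a spanning tree in which the interference at every sensor
is at most $q$.  This remains true if we raise the radii of both ports
arbitrarily and add two outside disks, one that meets the block only in
$s_1$, and one that meets it only in $s_{N-1}$ and $s_N$.
\end{lemma}

\paragraph*{\bf Guards.}
A \emph{guarded instance} is a set $P$ of sensors at distinct integer
points.  Some of them are \emph{guards}, and the others are \emph{plain}.
Each guard $g$ has an integer \emph{capacity} $c(g) \geq 0$.  In a
network on $P$, the \emph{load} of $g$ is the number of sensors
$u \neq g$ such that $g$ is in the \emph{interior} of $D(u)$.  The
network is \emph{feasible} if no load exceeds the capacity.

Loads ignore the boundaries of disks.  To go back from guards to blocks
we need some control over these boundaries.  A network on $P$ is
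\emph{$k$-clean} if the following conditions hold.
\begin{enumerate}
\item[(C1)] Every guard has at most one neighbor on each side.
\item[(C2)] If $u$ covers a guard $g \neq u$, then either $u$ is plain
      and $g$ is in the interior of $D(u)$, or $ug$ is an edge that is
      strictly longer than all other edges at $u$.
\item[(C3)] Every plain sensor is covered by at most $k$ other sensors,
      where guards are counted twice.
\end{enumerate}

\begin{lemma}
\label{lemma:guards}
Let $P$ be a guarded instance, and let $k \geq c(g)+3$ for every guard
$g$.  Obtain $V$ from $P$ by replacing each guard $g$ with a
$(k-c(g))$-block that lies in $[g,g+\frac14]$.
\begin{enumerate}
\item[(i)] If $V$ has a network with interference at most $k$, then $P$
      has a feasible network.
\item[(ii)] If $P$ has a feasible $k$-clean network, then $V$ has a
      network with interference at most $k$.
\end{enumerate}
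\end{lemma}
\begin{proof}
For $u \in P$, let $B_u$ be the block that replaces $u$.  If $u$ is
plain, let $B_u=\set{u}$, and regard $u$ as both ports of $B_u$.  The
distance between a sensor of $B_u$ and a sensor of $B_v$ is within
$\frac14$ of $|u-v|$.  In this proof $r_u$ and $D(u)$ refer to the
network on $P$.

(i) Contracting each $B_u$ to $u$ gives a network on $P$.  Suppose that
$u$ contributes to the load of $g$, so that $|u-g| \leq r_u-1$.  Some
sensor of $B_u$ has an edge of length at least $r_u-\frac14$, and hence
it covers all of $B_g$.  By Lemma~\ref{lemma:lower}, some sensor of $B_g$
is also covered by $k-c(g)$ other sensors of $B_g$.  The load of $g$ is
therefore at most $c(g)$.

(ii) Connect each block by the tree of Lemma~\ref{lemma:upper}.  Replace
each edge $uv$, where $u<v$, by an edge from the right port of $B_u$ to
the left port of $B_v$.  Only the ports of $B_u$ can cover sensors
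outside $B_u$.  Their radii are at most $r_u+\frac14$, so by integrality
they cover a sensor of $B_v$ only if $v \in D(u)$.  By (C3), the
interference at each plain sensor is at most $k$.

Consider a guard $g$ and a sensor $u \neq g$ with $g \in D(u)$.  In the
first case of (C2), $B_u$ is a single sensor, and there are at most
$c(g)$ such sensors $u$.  In the second case, all other edges at $u$ have
length at most $r_u-1$.  Hence the port of $B_u$ that carries the edge
$ug$ has a disk that ends exactly at the corresponding port of $B_g$, and
no other sensor of $B_u$ reaches $B_g$.  By (C1), this case occurs at
most once on each side of $g$.  By Lemma~\ref{lemma:upper}, the
interference at each sensor of $B_g$ is at most $(k-c(g))+c(g)=k$.
\qed
\end{proof}

\section{Hardness Results}
\label{sec:hardness}

In this section we show that \mmi on the line (i) is NP-hard, and (ii)
cannot be solved in time $2^{o(\sqrt n)}$ unless ETH fails.  Both results
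follow from one reduction from \sat.%
\footnote{A \sat instance is a CNF formula with one to three literals per
clause, and the goal is to decide whether it is satisfiable.  ETH implies
that this cannot be done in time $2^{o(m)}$, where $m$ is the number of
variables plus the number of occurrences of literals~\cite{IPZ01}.}

The idea is as follows.  The formula is represented by guards on a
\emph{board}.  Far to its right lies a \emph{ladder} of stations whose
coordinates roughly double, so that the disks of the edges between
consecutive stations extend back to chosen points of the board.  Some
stations offer two sensors, exactly one of which may carry both long
edges.  Using the right one instead of the left one shortens one disk and
lengthens another, and this moves load between two chosen places on the
board.

Further long edges serve to bring the load of almost every guard close to
the same value.  As a result, all but two blocks have constant size,
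which is what we need for the bound in (ii).

\subsection{The Construction}

Fix a formula $\varphi$.  We have a \emph{switch} for every variable and
for every occurrence of a literal.  The switches are numbered
$1,\ldots,m$, where $m \geq 2$.  Let $\Gamma=2000m$ and
$W=(2m+2)\Gamma$.

\paragraph*{\bf The board.}
The guards of the board are arranged in groups.  Each variable has a
\emph{positive group}, with one guard for each of its positive
occurrences, and a \emph{negative group}, with one guard for each of its
negative occurrences.  These groups may be empty.  Each clause has a
group with a single guard.  The last group, called the \emph{right wall},
has two guards $Y<Y'$.

There are at most $2m+1$ groups, each with at most $m$ guards.  The $t$th
group has \emph{anchor} $t\Gamma$, and its guards are located at
$t\Gamma, t\Gamma+100, t\Gamma+200$, and so on.  Thus all these guards
lie in $(0,W)$.  We put a plain sensor at every integer in $[-W,2W]$ that
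is at distance at least $2$ from all guards.  The capacities are
\[
c(g)=
\begin{cases}
2m-1     & \text{if $g$ belongs to a positive occurrence,}\\
2m       & \text{if $g$ belongs to a negative occurrence or to the right wall,}\\
2m+|C|-1 & \text{if $g$ belongs to a clause $C$.}
\end{cases}
\]

Switch $i$ has a source $\sigma_i$, a target $\tau_i$, and a step
$\delta_i$.  For a variable, $\sigma_i$ and $\tau_i$ are the anchors of
its positive and negative groups, and $\delta_i=100m$.  For an
occurrence, $\sigma_i$ is its own guard, $\tau_i$ is the guard of its
clause, and $\delta_i=4$.  Define
\[
\alpha_i=\sigma_i-2
\qquad\text{and}\qquad
\beta_i=\tau_i-2+\delta_i ~.
\]
Let $A_i$ be the set of guards in $[\alpha_i,\alpha_i+2\delta_i]$, and
let $T_i$ be the set of guards in $[\beta_i-\delta_i,\beta_i]$.  The next
observation is immediate from the spacing of the guards.

\begin{observation}
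\label{obs:board}
For a variable, $A_i$ and $T_i$ are its positive and negative groups.
For an occurrence, $A_i=\set{\sigma_i}$ and $T_i=\set{\tau_i}$.  In both
cases $[\alpha_i,\alpha_i+14\delta_i]$ contains no guard outside $A_i$,
and both this interval and $[\beta_i-\delta_i,\beta_i]$ lie in $(1,Y)$.
\end{observation}

Given a set $X \subseteq \set{1,\ldots,m}$ of \emph{flipped} switches and
a guard $g$ of the board, let
\[
\lambda_X(g)=2m-|\set{i \in X : g \in A_i}|+|\set{i \in X : g \in T_i}| ~.
\]
We call $X$ \emph{valid} if $\lambda_X(g) \leq c(g)$ for every guard $g$
of the board.

\begin{lemma}
\label{lemma:valid}
$\varphi$ is satisfiable if and only if a valid set exists.
\end{lemma}
\begin{proof}
Read a variable as true if and only if its switch is flipped.  The
constraint at the guard of an occurrence, positive or negative, says that
the literal is true or the switch of the occurrence is flipped.  The
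constraint at the guard of a clause says that some occurrence in the
clause is not flipped.  The constraints at the right wall always hold.
Hence a valid set yields a satisfying assignment.  Conversely, given a
satisfying assignment, we flip the true variables and the occurrences of
false literals.
\qed
\end{proof}

\paragraph*{\bf The left ladder.}
Let $\theta_{2i-2}=\beta_i$ and $\theta_{2i-1}=\alpha_i$, for
$i=1,\ldots,m$.  Let $y_0=-W$, and
\[
y_{j+1}=2y_j-(\theta_j-1) \qquad\text{for } 0 \leq j<2m ~.
\]
We put plain sensors at $y_1,\ldots,y_{2m}$.  The \emph{left wall}
consists of two guards of capacity $0$, located at $2y_{2m}$ and
$4y_{2m}$.  Let $\Lambda=-4y_{2m}$.  By induction
$|y_j|+W \leq 2^{j+1}W$, and so $W \leq \Lambda \leq 2^{2m+3}W$.

\paragraph*{\bf The right ladder.}
Let $x_0=2^{2m+6}W$, so that $x_0 \geq 8\Lambda$.  The \emph{bridge}
consists of plain sensors at $2W,3W,4W,6W,8W,\ldots,x_0$, that is, at all
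points of $[2W,x_0]$ of the form $2^tW$ or $3\cdot2^{t-1}W$.  Define
\[
x_{j+1}=2x_j-\theta_j \quad\text{for } 0 \leq j<4m ~,
\qquad
\theta_{2m+j}=x_{j+1}+1 \quad\text{for } 0 \leq j<2m ~.
\]
The sensors are divided into \emph{stations} $S_0,\ldots,S_{4m}$.
Station $S_0$ contains all the sensors defined so far.  For each switch
$i$, station $S_{2i-1}$ contains two plain sensors, at $x_{2i-1}$ and
$x_{2i-1}+\delta_i$, and two guards of capacity $2m$, at
$x_{2i-1}+3\delta_i$ and $x_{2i-1}+7\delta_i$.  Every other station $S_j$
is a single plain sensor at $x_j$.

This completes the guarded instance $P$.  We set $k=2m+40$.

\begin{observation}
\label{obs:growth}
For every $j<4m$ we have $0<\theta_j \leq x_j/4$, and hence
$\frac74x_j \leq x_{j+1}<2x_j$.  For every $j \leq 4m-2$ we have
$x_{j+2}>2\max S_j+\Lambda$.
\end{observation}
\begin{proof}
If $j<2m$, then $\theta_j<W \leq x_0/8$.  For the later indices,
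induction gives
$x_{2m+j} \geq (\frac74)^{2m-1}x_{j+1} \geq 5x_{j+1} \geq 4\theta_{2m+j}$.
Finally, $\max S_j \leq x_j+W$, and
$x_{j+2}>3x_j>2x_j+2W+\Lambda$.
\qed
\end{proof}

\paragraph*{\bf The long intervals.}
Given a set $X$ of flipped switches, we define three \emph{long
intervals} for each $j$ with $0 \leq j<2m$:
\[
L_j=[y_{j+1},\theta_j-1] ~, \qquad
M_j=[\theta_j,x_{j+1}] ~, \qquad
R_j=[x_{j+1}+1,x_{2m+j+1}] ~,
\]
except that for $i \in X$ we use
\[
M_{2i-2}=[\beta_i-\delta_i,\,x_{2i-1}+\delta_i]
\qquad\text{and}\qquad
M_{2i-1}=[\alpha_i+2\delta_i,\,x_{2i}] ~.
\]

\begin{observation}
\label{obs:long}
No guard is an endpoint of a long interval.  A guard $g$ of the board
lies in exactly $\lambda_X(g)$ long intervals, a guard of the right
ladder lies in exactly $2m$, and a guard of the left wall lies in none.
No point lies in more than $2m+3$ long intervals.
\end{observation}
\begin{proof}
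The guards of the board are multiples of $4$, while the endpoints that
lie in $(0,W)$ are not.  Every other endpoint is a plain sensor or has
the form $x_{j+1}+1$, and so it is not a guard.

If $X=\emptyset$, then for each $j$ the intervals $L_j$, $M_j$ and $R_j$
partition the integers in $[y_{j+1},x_{2m+j+1}]$.  This range contains
all guards except those of the left wall.  Flipping switch $i$ removes
$[\alpha_i,\alpha_i+2\delta_i)$ from $M_{2i-1}$.  It also adds to
$M_{2i-2}$ the piece $[\beta_i-\delta_i,\beta_i)$ and the piece
$(x_{2i-1},x_{2i-1}+\delta_i]$, which contains no guard.  This gives the
counts for the guards.  Pieces that are added by different switches are
disjoint, unless the switches are occurrences in the same clause.  This
gives the last claim.
\qed
\end{proof}

\subsection{Correctness}

We first show that the long intervals can be realized as disks.

\begin{lemma}
\label{lemma:complete}
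If a valid set exists, then $P$ has a feasible $k$-clean network.
\end{lemma}
\begin{proof}
Let $X$ be valid.  The \emph{pivot} of $S_j$ is $p_j=x_j$, except that
$p_{2i-1}=x_{2i-1}+\delta_i$ for $i \in X$.  Join consecutive sensors of
$S_0$, and join consecutive pivots.  In each station $S_{2i-1}$, join the
pivot to the other plain sensor and to the first guard, and join the two
guards.  This network satisfies (C1).

For $0 \leq j<2m$, the edge from $y_j$ to $y_{j+1}$ gives $y_j$ the disk
$L_j$, the edge from $p_j$ to $p_{j+1}$ gives $p_j$ the disk $M_j$, and
the edge from $p_{2m+j}$ to $p_{2m+j+1}$ gives $p_{2m+j}$ the disk $R_j$.
These edges do determine the radii, because each of these intervals
contains all other neighbors of its center.  (For $R_j$, note that
$\theta_{2m+j} \leq x_{2m+j}/4<x_{2m+j-1}$.)  All these centers are
plain.  The remaining disks are of four kinds.
\begin{enumerate}
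\item A sensor in $(-W,2W)$ has radius at most $2$.  Among these sensors,
      a guard $g$ is covered only by itself and by its neighbors
      $g \pm 2$, whose other edges have length $1$.  A sensor is covered
      by at most four other sensors of this kind.
\item A sensor $u<x_0$ of the bridge has
      $D(u) \subseteq [u/2,3u/2] \subseteq [W,x_1)$, so it covers no
      guard.  A point $x$ lies in such a disk only if $u \in [2x/3,2x]$,
      which holds for at most four sensors of the bridge.
\item In $S_{2i-1}$, the plain sensor that is not the pivot has radius
      $\delta_i$ and covers no guard.  The two guards have radius
      $4\delta_i$, and the other edge at the first guard has length at
      most $3\delta_i$.  These three disks lie within distance $W$ of
      $x_{2i-1}$, so they miss the disks of this kind in other stations.
\item Write $y=y_{2m}$.  The sensors $y$, $2y$ and $4y$ have the disks
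      $[2y,0]$, $[4y,0]$ and $[6y,2y]$.  Each of them covers just one
      guard other than itself, at the far end of its unique longest edge.
      The disk of $x_{4m}$ starts at $x_{4m-1}$ and contains no guard.
\end{enumerate}
Together with Observation~\ref{obs:long}, this proves (C2).  It also
shows that only the long intervals contribute to loads, so the network is
feasible.  Finally, a plain sensor lies in at most $2m+3$ long intervals
and in at most $4+4+3+4=15$ remaining disks of other sensors.  Since
$2m+3+2\cdot15 \leq k$, condition (C3) holds.
\qed
\end{proof}

Next we show that no network can do better than the long intervals.

\begin{lemma}
\label{lemma:sound}
If $P$ has a feasible network, then a valid set exists.
\end{lemma}
\begin{proof}
Fix a feasible network.  We proceed in four steps.

\smallskip\noindent
\emph{The left wall forces the right ladder.}
Let $uv$ be an edge with $u<v$ and $v>0$.  If $2u-v<-\Lambda$, then both
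guards of the left wall are in the interior of $D(u)$.  One of them
differs from $u$, and it has capacity $0$.  Hence $v \leq 2u+\Lambda$.
By Observation~\ref{obs:growth}, no edge skips a station.

Since the network is connected, for each $j<4m$ there is an edge $u_jv_j$
with $u_j \in S_j$ and $v_j \in S_{j+1}$.  The sensors $u_j$ are
distinct.  They all lie to the right of $W$, because
$u_0 \geq (x_1-\Lambda)/2>W$.  From $[2u_j-v_j,v_j] \subseteq D(u_j)$ we
get, for $1 \leq i \leq m$ and $0 \leq j<2m$,
\begin{align}
D(u_{2i-2}) &\supseteq [\beta_i-(v_{2i-2}-x_{2i-1}),\,v_{2i-2}] ~,
  \label{eq:even}\\
D(u_{2i-1}) &\supseteq [\alpha_i+2(u_{2i-1}-x_{2i-1}),\,x_{2i}]
             \supseteq [\alpha_i+14\delta_i,\,x_{2i}] ~,
  \label{eq:odd}\\
D(u_{2m+j}) &\supseteq R_j ~.
  \label{eq:right}
\end{align}

\smallskip\noindent
\emph{The right wall forces the left ladder.}
By \eqref{eq:even}, \eqref{eq:odd} and Observation~\ref{obs:board}, the
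sensors $u_0,\ldots,u_{2m-1}$ use up the capacities of $Y$ and $Y'$.  So
no other sensor contributes to their loads.

Let $vu$ be an edge with $v<u$ and $v<0$.  We have $u \leq Y'$, since
otherwise $v$ would contribute to the load of $Y$.  In particular, $u$ is
none of the sensors $u_j$.  If $2u-v>Y'$, then both $Y$ and $Y'$ are in
the interior of $D(u)$, and one of them differs from $u$.  We conclude
that $2u-v<W$.

For each $j<2m$, choose an edge from a sensor $v \leq y_{j+1}$ to a
sensor $\ell_j \geq y_j$.  Then $D(\ell_j) \supseteq L_j$.  For $j=0$ we
have $2\ell_0<W+y_1<0$.  For $j \geq 1$ we have $\ell_j=y_j$, since
$\ell_j \geq y_{j-1}$ would give
$2\ell_j-v \geq 2y_{j-1}-4y_{j-1} \geq 2W$.  Hence the sensors $\ell_j$
are distinct and negative.

\smallskip\noindent
\emph{The stations act as switches.}
Let $X=\set{i : u_{2i-1} \neq x_{2i-1}}$.  We claim that
\begin{equation}
\label{eq:switch}
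v_{2i-2} \geq x_{2i-1}+\delta_i \qquad\text{for every } i \in X ~.
\end{equation}
If this fails for some $i \in X$, then $v_{2i-2}=x_{2i-1}$.  Let $g$ be a
guard of $S_{2i-1}$ that differs from $u_{2i-1}$.  By \eqref{eq:even} and
\eqref{eq:odd}, the sensors $u_j$ with $2i-1 \leq j<2m$ contribute to the
load of $g$.  By \eqref{eq:right}, so do the sensors $u_{2m+j}$ with
$0 \leq j \leq 2i-2$.  These are $2m$ sensors, and $x_{2i-1}$ is not
among them.  But $x_{2i-1}=v_{2i-2}$ has radius at least
$x_{2i-1}-x_{2i-2}>7\delta_i$, so it contributes as well.  This
contradicts $c(g)=2m$.

\smallskip\noindent
\emph{The set $X$ is valid.}
Consider the long intervals for $X$, and let $g$ be a guard of the board.
It lies in no interval $R_j$.  If $g \in L_j$, then $\ell_j$ contributes
to its load.  We claim that if $g \in M_j$, then $u_j$ contributes to its
load.

For $j=2i-2$, we have $D(u_j) \supseteq M_j$ by \eqref{eq:even} and
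\eqref{eq:switch}.  For $j=2i-1$ and $i \notin X$, we have
$D(u_j) \supseteq M_j$ by \eqref{eq:odd}.  For $j=2i-1$ and $i \in X$, we
have $g>\alpha_i+2\delta_i$.  Then $g>\alpha_i+14\delta_i$ by
Observation~\ref{obs:board}, and the claim follows from \eqref{eq:odd}.

The sensors $\ell_j$ and $u_j$ are distinct from each other and from $g$.
By Observation~\ref{obs:long}, the load of $g$ is at least
$\lambda_X(g)$, and hence $\lambda_X(g) \leq c(g)$.
\qed
\end{proof}

It remains to replace the guards by blocks.

\begin{theorem}
\label{thm:hard}
The decision version of \mmi is NP-complete for sensors on a line.
Furthermore, unless ETH fails, it cannot be solved in time
$2^{o(\sqrt n)}$ or $2^{o(k)}$, even up to a factor that is polynomial in
the input length.
\end{theorem}
\begin{proof}
Membership in NP is clear.  Given $\varphi$, construct $P$ and let
$k=2m+40$.  All capacities are at most $2m+2$, so
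Lemma~\ref{lemma:guards} applies and yields an instance $V$.

If $\varphi$ is satisfiable, then $\opt \leq k$ by
Lemmas~\ref{lemma:valid}, \ref{lemma:complete}
and~\ref{lemma:guards}(ii).  If $\opt \leq k$, then $\varphi$ is
satisfiable by Lemmas~\ref{lemma:guards}(i), \ref{lemma:sound}
and~\ref{lemma:valid}.

We now bound the size of $V$.  There are $O(W)=O(m^2)$ plain sensors and
$O(m)$ guards.  The two guards of the left wall become $k$-blocks, with
$O(m^2)$ sensors each.  Every other guard has capacity at least $2m-1$,
so it becomes a $q$-block with $q \leq 41$.  Hence $n=O(m^2)$.  Each
coordinate has $O(m^2)$ bits, and the reduction takes polynomial time.
Since $\sqrt n$ and $k$ are both $O(m)$, either of the stated running
times would solve \sat in time $2^{o(m)}$.
\qed
\end{proof}

\section{Discussion and Open Problems}

Our reduction uses exponentially large coordinates, and this seems
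unavoidable.  If the coordinates are polynomially bounded integers, then
joining consecutive sensors gives interference $O(\log n)$
(cf.~\cite{HT08}), and the algorithm of~\cite{Tan11} runs in
quasi-polynomial time.  It is open whether this case is in P.

Theorem~\ref{thm:hard} only separates $k$ from $k+1$, while our
approximation ratio is $O(\log n)$.  Finding a constant factor
approximation, or an approximation scheme, for the line is a natural next
step.  One may also ask whether the logarithm in the exponent
of~\cite{Tan11} is needed, and whether the problem on the line is
fixed-parameter tractable in $k$.

\begin{thebibliography}{99}

\bibitem{AR10}
H.~Aslanyan and J.~Rolim.
\newblock Interference minimization in wireless networks.
\newblock In {\em EUC}, 2010.

\bibitem{BRT13}
A.~Bar-Noy, D.~Rawitz, and P.~Terlecky.
\newblock Maximizing barrier coverage lifetime with mobile sensors.
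\newblock In {\em ESA}, 2013.  Full version on arXiv.

\bibitem{BP08}
D.~Bil\`o and G.~Proietti.
\newblock On the complexity of minimizing interference in ad-hoc and
sensor networks.
\newblock {\em Theoretical Computer Science}, 402(1), 2008.

\bibitem{Brise14}
Y.~Brise, K.~Buchin, D.~Eversmann, M.~Hoffmann, and W.~Mulzer.
\newblock Interference minimization in asymmetric sensor networks.
\newblock In {\em ALGOSENSORS}, 2014.

\bibitem{Buc08}
K.~Buchin.
\newblock Minimizing the maximum interference is hard.
\newblock arXiv:0802.2134, 2008.

\bibitem{HT08}
M.~M. Halld\'orsson and T.~Tokuyama.
\newblock Minimizing interference of a wireless ad-hoc network in a
plane.
\newblock {\em Theoretical Computer Science}, 402(1), 2008.

\bibitem{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
\newblock Which problems have strongly exponential complexity?
\newblock {\em Journal of Computer and System Sciences}, 63(4), 2001.

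\bibitem{KR95}
P.~Klein and R.~Ravi.
\newblock A nearly best-possible approximation algorithm for
node-weighted Steiner trees.
\newblock {\em Journal of Algorithms}, 19(1), 1995.

\bibitem{LRW08}
T.~Locher, P.~von Rickenbach, and R.~Wattenhofer.
\newblock Sensor networks continue to puzzle: Selected open problems.
\newblock In {\em ICDCN}, 2008.

\bibitem{PST95}
S.~A. Plotkin, D.~B. Shmoys, and \'E.~Tardos.
\newblock Fast approximation algorithms for fractional packing and
covering problems.
\newblock {\em Mathematics of Operations Research}, 20(2), 1995.

\bibitem{Tan11}
H.~Tan, T.~Lou, Y.~Wang, Q.-S. Hua, and F.~C.~M. Lau.
\newblock Exact algorithms to minimize interference in wireless sensor
networks.
\newblock {\em Theoretical Computer Science}, 412(50), 2011.

\bibitem{RSWZ05}
P.~von Rickenbach, S.~Schmid, R.~Wattenhofer, and A.~Zollinger.
\newblock A robust interference model for wireless ad-hoc networks.
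\newblock In {\em IPDPS}, 2005.

\bibitem{You95}
N.~E. Young.
\newblock Randomized rounding without solving the linear program.
\newblock In {\em SODA}, 1995.

\end{thebibliography}

\newpage
\appendix

\section{Omitted Proofs}

Both proofs use the fact that in a block
\begin{equation}
\label{eq:chain}
s_{j+1}-s_j>s_j-s_1 \qquad\text{for every } j<N ~.
\end{equation}

\begin{proof}[of Lemma~\ref{lemma:lower}]
Fix a network.  Call two sensors of $B$ \emph{adjacent} if each covers
the other.  The ends of a network edge inside $B$ are adjacent.  So are
any two sensors of $B$ that have network edges leaving $B$, because both
cover all of $B$.  It follows that the adjacency graph on $B$ is
connected.

Call a sensor of $B$ a \emph{hub} if it is adjacent to a sensor on its
right.  By \eqref{eq:chain}, a hub covers all sensors of $B$ on its left.
Let $h_1<\cdots<h_t$ be the hubs, and note that $h_1=s_1$.  Let $n_i$ be
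the number of sensors of $B$ strictly between $h_i$ and $h_{i+1}$, or to
the right of $h_t$ if $i=t$.

Each of these $n_i$ sensors is adjacent to a sensor on its left.  That
sensor is a hub, so it is one of $h_1,\ldots,h_i$.  Hence all $n_i$ of
them cover $h_i$.  The $t-i$ later hubs also cover $h_i$.  If $i>1$, then
some adjacent pair $u,v$ satisfies $u<h_i \leq v$, and $u$ covers $h_i$
too.

Suppose that every sensor of $B$ is covered by at most $q-1$ other
sensors of $B$.  Then $n_1+1 \leq q-(t-1)$, and $n_i+1 \leq q-1-(t-i)$
for $i>1$.  Therefore
\[
N=\sum_{i=1}^t(n_i+1)
\leq 1+\sum_{j=0}^{t-1}(q-1-j)
\leq 1+\binom{q}{2} ~,
\]
which contradicts the definition of $N$.
\qed
\end{proof}

\medskip

\begin{proof}[of Lemma~\ref{lemma:upper}]
Divide $s_2,\ldots,s_N$, from left to right, into $q-1$ runs of sizes
$2,3,\ldots,q-1$ and $2$.  These sizes add up to $\binom{q}{2}+1=N-1$.
The first sensor of each run is its \emph{head}, so the head of the last
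run is the right port.  Join every head to $s_1$ and to the other sensors
of its run.

By \eqref{eq:chain}, no sensor of a run covers a sensor of a later run.
A sensor of a run that is not the head covers nothing to the left of its
head.  In the following counts we let each head cover everything on its
left, and we let both ports cover the whole block.
\begin{itemize}
\item The sensor $s_1$ is covered by the $q-1$ heads and by one outside
      disk.
\item A sensor in the $i$th run, where $i \leq q-2$, is covered by at
      most the following: $s_1$, the $q-1-i$ later heads, and the $i$
      other sensors of its run.
\item A sensor in the last run is covered by at most $s_1$, the other
      sensor of the run, and one outside disk.
\end{itemize}
Since $q \geq 3$, the total is at most $q$ in each case.
\qed
\end{proof}

\end{document}
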